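\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\newcommand{\pto}{\overset{p}{\longrightarrow}}

\begin{document}

\begin{center}
{\Large\bf The Heavy-Traffic Averaging Principle for\\[3pt]
Polling Systems with Switchover Times\\[3pt]
and Steady-State Applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textit{Abstract.} We prove the heavy-traffic averaging principle for polling systems with switchover times, any number of queues and any periodic table of exhaustive and gated visits. This settles conjectures of Coffman, Puhalskii and Reiman and of Olsen and van der Mei. The input only has to satisfy a functional limit theorem and may have infinite variance. The total workload converges to the solution of a singular reflection problem, which for Brownian input is a Bessel process with drift. For longer switchover times its fluctuations converge to a time-inhomogeneous Ornstein--Uhlenbeck type process. For renewal input we deduce the conjectured uniform-times-gamma limit of the stationary waiting time and find its heavy-tailed counterpart.

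\medskip

\noindent\textit{Key words.} Polling system; heavy traffic; averaging principle; Bessel process; branching process with immigration; fluctuation limit

\medskip

\noindent\textit{AMS 2020 subject classifications.} Primary 60K25; secondary 60F17, 60J80, 90B22.

\section{Introduction}

Consider a \textit{polling system}, in which one server attends $N\ge2$ queues in the order given by a table $q(1),\dots,q(M)$. Every queue occurs in the table, and one pass through the table is called a \textit{cycle}. Service times are positive, and each queue is served at unit speed in order of arrival. Every visit is followed by a switchover time, and the server keeps moving when the system is empty. Let $A_i(t)$ be the number of customers who arrive at queue $i$ during $(0,t]$, and let $H_i(t)$ be the work they bring. Let $W(t)$ and $Q(t)$ be the vectors of workloads and queue lengths, taken right-continuous. Each entry of the table is either \textit{gated} or \textit{exhaustive}. A gated visit to queue $i$ that begins at time $t_0$ lasts $W_i(t_0)$, and an exhaustive one ends at the first $t\ge t_0$ with $W_i(t)=0$. If $I(t)$ is the time spent switching up to $t$, the total workload $V=\sum_iW_i$ satisfies
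\begin{equation}\label{balance}
V(t)=V(0)+\sum_{i=1}^NH_i(t)-t+I(t).
\end{equation}
A sequence of systems is in \textit{heavy traffic} if the load $\rho$, the rate at which work arrives, tends to $1$.

Coffman, Puhalskii and Reiman \cite{CPR95,CPR98} found that two time scales then separate. The total workload moves slowly, like a diffusion, while its division among the queues runs rapidly around a deterministic orbit. They proved this \textit{averaging principle} for two exhaustive queues with renewal arrivals, and they conjectured it for more queues. The diffusion is a reflected Brownian motion if there are no switchover times, and a Bessel process with drift otherwise. Olsen and van der Mei \cite{OM05} formulated the conjecture for periodic tables, together with the resulting limit law of the stationary waiting time. The principle has since served as a working hypothesis in scheduling \cite{MRW00} and as the basis of approximations \cite{BWAW11}.

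Several cases are known. With Poisson arrivals, the queue lengths at the starts of cycles form a multitype branching process with immigration (Resing \cite{R93}), and the stationary limits were obtained from generating functions in \cite{OM03,M07}. With renewal arrivals the branching property fails. In that setting Jennings \cite{J10} proved the averaging principle for any $N$ without switchover times, and van der Mei and Winands \cite{MW08} obtained the limit of the mean waiting time under gated service. To our knowledge, the case of renewal arrivals, nonzero switchover times and $N\ge3$ has remained open, both for the processes and for the stationary distributions; see the accounts in \cite{BWAW11,BMW17}.

In this paper we prove both forms of the conjecture (Theorems \ref{T1}, \ref{T2} and \ref{T4}). To describe the simplest case, suppose that every queue is visited once per cycle, that all variances are finite, and that queue $i$ carries the fraction $p_i$ of the load. Let $r$ be the mean switchover time per cycle. Then the stationary waiting time at queue $i$ satisfies
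\begin{equation}\label{intro}
(1-\rho)D_i\dto U_i\,\Gamma\qquad\text{as }\rho\uparrow1 .
\end{equation}
Here $U_i$ is uniform on $[0,1-p_i]$ for an exhaustive queue and on $[p_i,1]$ for a gated one. The variable $\Gamma$ is independent of $U_i$ and has the gamma law with shape $1+2r\delta/\sigma^2$ and rate $2\delta/\sigma^2$, for explicit constants $\delta$ and $\sigma^2$ (Corollary \ref{C2}). The results also go beyond the conjecture. The process limits need no renewal structure, and the service times may be attracted to a stable law of index $1<\alpha<2$. For longer switchover times we obtain a fluctuation limit of Ornstein--Uhlenbeck (OU) type (Theorem \ref{T3}). We do not treat limited service, random visit orders or customer routing.

Theorem \ref{T3} is modelled on the work of Ma \cite{Ma09} on nearly critical Galton--Watson processes with immigration; see \cite{IPZ05} for the finite-variance case. There the process is written as a linear recursion driven by centred sums of offspring and immigration variables. When time is scaled by $n$ and space by $c_n=o(n)$, the accumulated noise has a spectrally positive limit, with no need for variances, and the recursion becomes an OU type equation. The generating functions of \cite{Ma09} have no counterpart for non-Poisson arrivals, but the recursion does. If $T_k$ is the start of the $k$th cycle, then on every sample path
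\[
W(T_{k+1})=W(T_k)P+u_k .
\]
The stochastic matrix $P$ plays the part of a critical offspring mean. The term $u_k$ is controlled by the switchover time, which is the immigration, and by the oscillation of the centred input over the cycle.

Stochastic matrices of this kind appear in \cite{J10}, and our use of their contraction is a form of the state space collapse of Bramson \cite{B98}. The further difficulty caused by switchover times lies at the boundary, where cycles become short and the drift blows up. We avoid it by summing the cycle lengths. This gives the identity $Y\,dL=\kappa\,dt$ between the limiting workload $Y$ and the limiting switching time $L$, and this identity determines the limit even when $Y$ reaches zero. An identity of the same form is used by You \cite{Y26} to identify a strictly positive diffusion in a load-balancing model.

Section 2 contains the functional limit theorems and examples. Section 3 applies them to stationary systems with renewal input. The theorems are proved in Section 4.

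\medskip

\noindent\textbf{Notation.} Vectors are rows, $|\cdot|$ is the $\ell^1$-norm, and $e_i$ is the $i$th unit vector. Spaces of c\`adl\`ag functions carry the Skorokhod $J_1$ topology. We write $\dto$ for convergence in law and $\pto$ for convergence in probability. The index $n$ runs through any sequence of positive reals tending to infinity, and it is omitted from unscaled quantities such as $V$ and $T_k$. The letter $K$ denotes constants that may change from line to line.

\section{Limit theorems and examples}

We first describe the deterministic orbit. Fix a probability vector $p$ with positive entries, the limiting loads of the queues. For the $m$th entry of the table, with $i=q(m)$, put $\beta_m=1$ if it is gated and $\beta_m=(1-p_i)^{-1}$ if it is exhaustive. In the \textit{fluid model} there are no switchover times. If the $m$th visit begins in the state $x\in\R_+^N$, it lasts $\beta_mx_i$, and during it the state moves with velocity $p-e_i$. It therefore ends in the state
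\[
xP_m:=x+\beta_mx_i(p-e_i).
\]
Each $P_m$ is a stochastic matrix. Let $P=P_1\cdots P_M$ and $\theta=1-\min_ip_i$.

\begin{lemma}\label{L1}
If the entries of $y\in\R^N$ sum to zero, then $|yP|\le\theta|y|$. In particular, $P$ has a unique invariant probability vector $\pi$.
\end{lemma}

Let $\Phi(u)$, $u\ge0$, be the fluid path that starts a cycle in the state $\pi$. It is periodic, and we denote the length of its cycle by $1/\delta$. The service given to queue $i$ by time $u$, and the waiting time of the fluid arriving there at time $u$, are
\begin{align*}
\Theta_i(u)&=\pi_i+p_iu-\Phi_i(u),\\
\omega_i(u)&=\inf\{s\ge0:\Theta_i(u+s)>\pi_i+p_iu\}.
\end{align*}
Throughout, $U$ is uniformly distributed on $[0,1/\delta]$.

\begin{example}\label{E1}
Suppose that the table is \textit{cyclic}, that is, $M=N$. Queue $i$ is then served for a time $p_i/\delta$ in each cycle. The function $\delta\Phi_i$ rises and falls linearly between $0$ and $p_i(1-p_i)$ if the queue is exhaustive, and between $p_i^2$ and $p_i$ if it is gated. Averaging the identity $\sum_i\Phi_i=1$ over a cycle gives
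\begin{equation}\label{delta}
\delta=\frac12\sum_{i\text{ exhaustive}}p_i(1-p_i)+\frac12\sum_{i\text{ gated}}p_i(1+p_i).
\end{equation}
Let $0<u<1/\delta$. Fluid arriving $u$ time units after the end of an exhaustive visit waits $(1-p_i)(1/\delta-u)$. Fluid arriving $u$ time units after the start of a gated visit waits $1/\delta-(1-p_i)u$. Hence $\delta\omega_i(U)$ is uniform on $[0,1-p_i]$ or on $[p_i,1]$, respectively.
\end{example}

Now take a sequence of polling systems with a common table. The cycle in progress at time $T_0=0$ has index $0$, and the later cycles begin at $T_1\le T_2\le\cdots$. In the $n$th system, the total switchover time of cycle $k\ge1$ is $r_nS_k$. Here $r_n>0$, and the $S_k$ are i.i.d.\ nonnegative variables with a fixed law of mean $1$. Given constants $c_n>0$ and $\rho_{n,i}\to p_i$, set
\begin{equation}\label{xi}
\xi_{n,i}(t)=\frac{H_i(nt)-\rho_{n,i}nt}{c_n},\qquad \xi_n=(\xi_{n,1},\dots,\xi_{n,N}).
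\end{equation}
Our conditions are as follows.
\begin{enumerate}
\item[(A)] $c_n\to\infty$, $c_n/n\to0$ and $\gamma_n:=nr_n/c_n^2\to\gamma\in[0,\infty)$.
\item[(B1)] $n(1-\sum_i\rho_{n,i})/c_n\to a\in\R$.
\item[(B2)] $(V(0)/c_n,\xi_n)\dto(v,\xi)$ in $\R_+\times D([0,\infty),\R^N)$, and $I(T_1)/c_n\pto0$.
\item[(C)] For each $i$ there are constants $\lambda_{n,i}\to\lambda_i>0$ such that the processes $(A_i(nt)-\lambda_{n,i}nt)/c_n$ are tight in $D([0,\infty),\R)$.
\end{enumerate}
Define
\[
Y_n(t)=\frac{V(nt)}{c_n},\qquad L_n(t)=\frac{I(nt)}{c_n},\qquad X_n=Y_n-L_n .
\]
By \eqref{balance} and (B1,2), $X_n$ converges in law to $X(t)=v+\sum_i\xi_i(t)-at$, which has no negative jumps. Put $\kappa=\gamma\delta$.

\begin{lemma}\label{L2}
For a given c\`adl\`ag path $X$ there is at most one continuous nondecreasing function $L$ with $L(0)=0$ such that
\begin{equation}\label{SP}
Y:=X+L\ge0,\qquad \int_0^tY(s)\,dL(s)=\kappa t\quad\text{for all }t\ge0 .
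\end{equation}
When it exists, $L(t)$ is a measurable function of the path of $X$ on $[0,t]$.
\end{lemma}

\begin{theorem}\label{T1}
Assume {\rm(A)} and {\rm(B1,2)}. Then \eqref{SP} has a solution almost surely, and $(X_n,Y_n)\dto(X,Y)$ in $D([0,\infty),\R^2)$.
\end{theorem}

The next theorem is the averaging principle. Let $D_i(j)$ be the time that the $j$th customer arriving at queue $i$ waits before service, and put $\hat\Phi_i=\lambda_i\Phi_i/p_i$.

\begin{theorem}\label{T2}
Assume {\rm(A)}, {\rm(B1,2)} and {\rm(C)}. If $\gamma=0$, assume also that $\{t:Y(t)=0\}$ is almost surely a Lebesgue null set. Let $f:\R_+^{2N}\to\R$ and $g:\R_+\to\R$ be bounded and continuous. Then, as processes in $t$ and jointly with the convergence in Theorem \ref{T1},
\begin{align}
\int_0^tf\Big(\frac{W(ns)}{c_n},\frac{Q(ns)}{c_n}\Big)ds&\dto\delta\int_0^t\!\!\int_0^{1/\delta}\!f\big(Y(s)\Phi(u),Y(s)\hat\Phi(u)\big)\,du\,ds,\label{av1}\\
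\frac1n\sum_{j=1}^{A_i(nt)}g\Big(\frac{D_i(j)}{c_n}\Big)&\dto\lambda_i\delta\int_0^t\!\!\int_0^{1/\delta}\!g\big(Y(s)\omega_i(u)\big)\,du\,ds.\label{av2}
\end{align}
\end{theorem}

\begin{remark}\label{R1}
(i) For $\kappa=0$, \eqref{SP} is Skorokhod's reflection problem. For $\kappa>0$ the zero set of $Y$ is always null, since $\kappa\int1_{\{Y=0\}}ds=\int1_{\{Y=0\}}Y\,dL=0$.

(ii) No independence between the input streams, or within a stream, is assumed. Batch arrivals are allowed, and $\xi$ may be a stable process or a fractional Brownian motion. The proofs use the $S_k$ only through the functional law of large numbers.
\end{remark}

With renewal input of finite variance and fixed switchover times, one has $c_n=\sqrt n$, $r_n=r$ and $\kappa=r\delta$. The limit is then the process conjectured in \cite{CPR98}.

\begin{corollary}\label{C1}
In Theorem \ref{T1}, suppose that $\gamma>0$ and $X(t)=v+\sigma w(t)-at$, where $\sigma>0$ and $w$ is a Brownian motion independent of $v$. Then
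\[
dY(t)=\Big(\frac{\kappa}{Y(t)}-a\Big)dt+\sigma\,dw(t),
\]
so that $Y/\sigma$ is a Bessel process of dimension $1+2\kappa/\sigma^2$ with a constant drift.
\end{corollary}

\begin{proof}
By \eqref{SP} and Remark \ref{R1}, $\kappa\int_0^tY^{-1}ds=\int_0^t1_{\{Y>0\}}dL<\infty$. The occupation formula and the right-continuity of local time in the space variable show that the local time of $Y$ at $0$ vanishes. Tanaka's formula then gives $\int1_{\{Y=0\}}dY=0$. As the zero set is null, $dL$ does not charge it.
\end{proof}

We next let the switchover times be so long that $\gamma_n\to\infty$. The workload is then of order $b_n:=\sqrt{nr_n}$, and $c_n$ is the scale of its fluctuations. Keep the notation \eqref{xi} and put
\[
\zeta_n(x)=\frac{r_n}{c_n}\sum_{1\le k\le xn/b_n}(S_k-1).
\]
\begin{enumerate}
\item[(A$'$)] $c_n\to\infty$, $c_n/n\to0$, $\gamma_n\to\infty$ and $r_n/c_n\to0$.
\item[(B$'$)] For constants $a\in\R$ and $v>0$ we have $\rho_{n,i}=p_i(1-ab_n/n)$ and $V(0)=vb_n$. Moreover $I(T_1)/c_n\pto0$ and $(\xi_n,\zeta_n)\dto(\xi,\zeta)$, where $\zeta$ is continuous.
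\end{enumerate}

\begin{theorem}\label{T3}
Assume {\rm(A$'$)} and {\rm(B$'$)}, and let $\phi$ be the positive solution of $\phi'=\delta/\phi-a$, $\phi(0)=v$. Then $Z_n(t):=(V(nt)-b_n\phi(t))/c_n$ converges in law in $D([0,\infty),\R)$ to the solution of
\begin{equation}\label{OU}
Z(t)=-\int_0^t\frac{\delta Z(s)}{\phi(s)^2}\,ds+\sum_{i=1}^N\xi_i(t)+\zeta\Big(\int_0^t\frac{\delta\,ds}{\phi(s)}\Big).
\end{equation}
\end{theorem}

\begin{example}
Suppose that $S_1$ has finite variance, $c_n=\sqrt n$ and $r_n=n^{1/3}$. Then $\zeta$ is a Brownian motion with variance parameter $\var S_1$, and both noises are present in \eqref{OU}. Suppose instead that $\xi$ is a spectrally positive $\alpha$-stable process, $c_n=n^{1/\alpha}$, $S_1\equiv1$ and $r_n=n^\nu$ with $2/\alpha-1<\nu<1/\alpha$. Then $Z$ is a time-inhomogeneous OU type process driven by stable noise. This is the polling analogue of the fluctuation limit in \cite{Ma09}.
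\end{example}

\section{Asymptotic results for stationary systems}

We now specialize to renewal input. At load $\rho<1$, the interarrival times at queue $i$ are distributed as $\tau_i/\rho$, where $\tau_i>0$ has mean $1/\lambda_i$ and finite variance. The service times are distributed as $B_i$, with $\lambda_i\E B_i=p_i$. The switchover time after the $m$th entry of the table is distributed as $r_nS^{(m)}$, where $S=\sum_mS^{(m)}$ has mean $1$ and finite variance. All these times are independent. We assume one of the following conditions.
\begin{enumerate}
\item[(D1)] $\sigma^2:=\sum_i\lambda_i(\var B_i+p_i^2\var\tau_i)\in(0,\infty)$. In this case we put $c_n=\sqrt n$ and $\psi(z)=z+\sigma^2z^2/2$.
\item[(D2)] $\PP(B_i>x)=(h_i+o(1))x^{-\alpha}\ell(x)$ as $x\to\infty$, where $1<\alpha<2$, $\ell$ is slowly varying, and the $h_i\ge0$ are not all zero. In this case we choose $c_n$ with $nc_n^{-\alpha}\ell(c_n)\to1$ and put
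\[
\psi(z)=z+\varpi z^\alpha,\qquad \varpi=\frac{\Gamma(2-\alpha)}{\alpha-1}\sum_i\lambda_ih_i .
\]
\end{enumerate}
The $n$th system has load $\rho=1-c_n/n$, and $\rho_{n,i}=\rho p_i$, so (B1) holds with $a=1$. By the functional limit theorems for renewal and renewal-reward processes (see \cite[Sections 7.3 and 7.4]{W02}), condition (C) holds and $\xi_n$ converges in law to a L\'evy process $\xi$ with
\begin{equation}\label{levy}
\E\exp\Big\{-z\Big(\sum_i\xi_i(t)-t\Big)\Big\}=e^{t\psi(z)},\qquad z\ge0 .
\end{equation}

The remaining service times of the customers present, the positions of the server and of the gate, and the residual switchover and interarrival times form a Markov process. The system is called \textit{stationary} if this process starts from an invariant law. As in the conjecture, we take such a law as given; its uniqueness is not needed. Let $D_i$ be the waiting time of a typical customer at queue $i$. Its law is the Palm distribution defined by
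\begin{equation}\label{palm}
\rho\lambda_it\,\E g(D_i)=\E\sum_{j=1}^{A_i(t)}g(D_i(j)).
\end{equation}
In the same sense, let $V^\circ$ and $C^\circ$ be the initial workload and the length of a typical cycle.

\begin{theorem}\label{T4}
Let the systems be stationary. Assume {\rm(D1)} or {\rm(D2)}, and suppose that $nr_n/c_n^2\to\gamma\in[0,\infty)$. Then $V(0)/c_n\dto Y_*$, where
\begin{equation}\label{LT}
\E e^{-zY_*}=\frac{z}{\psi(z)}\exp\Big\{-\kappa\int_0^z\frac{u\,du}{\psi(u)}\Big\},\qquad z>0 .
\end{equation}
Take $U$ independent of $Y_*$. Then the following hold.
\begin{enumerate}
\item[\rm(i)] $(W(0),Q(0))/c_n\dto Y_*\big(\Phi(U),\hat\Phi(U)\big)$ and $D_i/c_n\dto Y_*\,\omega_i(U)$.
\item[\rm(ii)] If $\gamma>0$, then $(V^\circ,C^\circ)/c_n\dto(Y_\circ,Y_\circ/\delta)$, where the Laplace transform of $Y_\circ$ is the exponential factor in \eqref{LT}.
\item[\rm(iii)] Under {\rm(D1)}, $\E D_i/c_n\to(\sigma^2/2+\kappa)\,\E\omega_i(U)$.
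\end{enumerate}
\end{theorem}

Our first corollary is the conjecture of Olsen and van der Mei.

\begin{corollary}\label{C2}
Assume {\rm(D1)}, fix the switchover distributions, with total mean $r>0$, and let $\rho\uparrow1$. Then \eqref{intro} holds with $U_i=\delta\omega_i(U)$, and the means converge. Moreover, $(1-\rho)V^\circ$ and $(1-\rho)C^\circ$ converge to gamma laws with shape $2r\delta/\sigma^2$ and with rates $2/\sigma^2$ and $2\delta/\sigma^2$, respectively. For a cyclic table, $\delta$ is given by \eqref{delta} and $U_i$ has the uniform law of Example \ref{E1}.
\end{corollary}

\begin{proof}
Take $n=(1-\rho)^{-2}$, so that $\gamma=r$. The two factors in \eqref{LT} are $(1+\sigma^2z/2)^{-1}$ and $(1+\sigma^2z/2)^{-2r\delta/\sigma^2}$. Now put $\Gamma=Y_*/\delta$.
\end{proof}

\begin{corollary}
Assume {\rm(D2)} and fix the switchover distributions. Then $D_i/c_n\dto Y_*\omega_i(U)$, where $\E e^{-zY_*}=(1+\varpi z^{\alpha-1})^{-1}$.
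\end{corollary}

\begin{proof}
Since $c_n$ is regularly varying with index $1/\alpha>1/2$, we have $\gamma=0$.
\end{proof}

\begin{remark}
The first factor in \eqref{LT} is the Pollaczek--Khinchine transform of a single queue fed by the total input. Under (D2) it is the heavy-traffic limit found for the $GI/G/1$ queue by Boxma and Cohen \cite{BC99}. The second factor is the transform of the stationary law of a continuous-state branching process with branching mechanism $\psi$ and immigration rate $\kappa$; see Pinsky \cite{P72}. So the branching structure, which renewal arrivals destroy, returns in the limit. For Poisson arrivals an exact decomposition of the workload is due to Boxma and Groenendijk \cite{BG87}.
\end{remark}

\section{Proof of main results}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $l$ be the queue whose last occurrence in the table comes first, say at position $m$. Then every other queue occurs after position $m$, and $l$ does not. Consider the Markov chain with successive transition matrices $P_{m+1},\dots,P_M$. The state $l$ is absorbing. From $j\ne l$ the chain does not move until queue $j$ is visited, and it then jumps to $l$ with probability at least $p_l$. Hence all entries in column $l$ of $P_{m+1}\cdots P_M$, and therefore of $P$, are at least $p_l$. Subtracting $p_l$ from this column leaves a nonnegative matrix with row sums $1-p_l$. It does not change $yP$ when $y$ has sum zero.
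\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
Let $L$ and $L'$ be solutions with $L(t)>L'(t)$, and let $s$ be the last time before $t$ at which they agree. On $(s,t]$ we have $Y>Y'\ge0$, so that
\[
dL=\kappa\,du/Y=(Y'/Y)\,dL'\le dL' .
\]
This contradicts $L(t)>L'(t)$. The argument gives uniqueness on every interval $[0,t]$. The solution map on $[0,t]$ has a Borel graph and is therefore Borel.
\end{proof}

The following lemma is the linear recursion. It concerns a single sample path of a single system. Put $C_k=T_{k+1}-T_k$, $d_k=|W(T_k)-V(T_k)\pi|$ and
\[
\Delta_k=I(T_{k+1})-I(T_k)+\sum_{i=1}^N\ \sup_{T_k\le s\le t\le T_{k+1}}|H_i(t)-H_i(s)-p_i(t-s)| .
\]
All the work present at the start of a complete cycle is served during that cycle, so
\begin{equation}\label{long}
C_k\ge V(T_k),\qquad k\ge1 .
\end{equation}

\begin{lemma}\label{L3}
There is a constant $K$, depending only on $p$ and the table, with the following properties. Let $k\ge1$ and $x\in\R_+^N$, and start a fluid cycle from $x$ at time $T_k$. Then the epochs at which the visits of cycle $k$ begin and end, and the epoch $T_{k+1}$, differ from their fluid counterparts by at most $K(|W(T_k)-x|+\Delta_k)$. Moreover,
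\begin{gather}
|W(T_{k+1})-W(T_k)P|\le K\Delta_k,\qquad d_{k+1}\le\theta d_k+K\Delta_k,\label{rec}\\
|\delta C_k-V(t)|\le K(d_k+\Delta_k),\qquad T_k\le t\le T_{k+1}.\label{cyc}
\end{gather}
\end{lemma}

\begin{proof}
Let the $m$th visit of the cycle occupy $[t_0,t_1]$, and let $i=q(m)$. If the visit is gated, $t_1-t_0=W_i(t_0)$. If it is exhaustive, $t_1-t_0=W_i(t_0)+H_i(t_1)-H_i(t_0)$. In both cases
\begin{equation}\label{visit}
|t_1-t_0-\beta_mW_i(t_0)|\le\beta_m\Delta_k .
\end{equation}
We also have $|W(t_1)-W(t_0)-(t_1-t_0)(p-e_i)|\le\Delta_k$, and hence
\[
|W(t_1)-W(t_0)P_m|\le(1+2\beta_m)\Delta_k .
\]
The switchover that follows lasts at most $\Delta_k$ and changes $W$ by at most $\Delta_k$. Stochastic matrices do not increase the norm. By induction on $m$, the state after the $m$th switchover is therefore within $|W(T_k)-x|+K\Delta_k$ of $xP_1\cdots P_m$. Together with \eqref{visit}, this proves the assertion about the epochs. The choice $x=W(T_k)$ gives the first inequality in \eqref{rec}.

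By \eqref{balance}, $|V(t)-V(T_k)|\le\Delta_k$ throughout the cycle. The second inequality in \eqref{rec} now follows from Lemma \ref{L1} with $y=W(T_k)-V(T_k)\pi$. Finally, the fluid cycle started from $x=V(T_k)\pi$ has length $V(T_k)/\delta$, which gives \eqref{cyc}.
\end{proof}

Since $d_k\le2V(T_k)$, summation of \eqref{rec} yields
\begin{equation}\label{sum}
\sum_{k=1}^l(d_k+\Delta_k)\le K\Big(V(T_1)+\sum_{k=1}^l\Delta_k\Big),\qquad l\ge1 .
\end{equation}

Assume now (A) and (B1,2). Then $r_n/c_n=\gamma_nc_n/n\to0$, and the law of large numbers gives
\[
\Sigma_n(x):=\frac{r_n}{c_n}\sum_{1\le k\le xc_n/r_n}S_k\longrightarrow x
\]
locally uniformly, in probability. By Skorokhod's representation theorem we may suppose that this convergence and those in (B2) hold almost surely. The other variables of each system are carried along by their conditional laws. We fix a sample point, on which the constants in $O(\cdot)$ may depend. Let $k_n(t)$ be the index $k$ with $T_k\le nt<T_{k+1}$. Put $J_n(t)=r_nk_n(t)/c_n$ and $S_0=I(T_1)/r_n$.

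\begin{lemma}\label{L4}
For every $T>0$ the following hold as $n\to\infty$.
\begin{enumerate}
\item[\rm(i)] $J_n(T)=O(1)$, $\sup_{t\le T}|J_n(t)-L_n(t)|\to0$ and $\max_{k\le k_n(T)}r_nS_k=o(c_n)$.
\item[\rm(ii)] The sequence $L_n$ is relatively compact in $C([0,T],\R)$.
\item[\rm(iii)] $\max_{k\le k_n(T)}C_k=O(c_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$. If every cycle starting in $(nu,nt]$ has initial workload above $\eta c_n$, then \eqref{long} gives
\begin{equation}\label{count}
J_n(t)-J_n(u)\le r_n/c_n+\gamma_n(t-u)/\eta .
\end{equation}

(i) Let $k$ be the last index in $\{1,\dots,k_n(T)\}$ with $V(T_k)\le c_n$, and let $k=0$ if there is none. If $k\ge1$, then
\[
\Sigma_n\big(r_n(k-1)/c_n\big)\le L_n(T_k/n)\le1+\sup_{t\le T}|X_n(t)|=O(1).
\]
As $\Sigma_n$ is nondecreasing and tends to the identity, $r_nk/c_n$ is bounded. By \eqref{long}, $k_n(T)-k\le1+nT/c_n$, so $J_n(T)$ is bounded. The second assertion follows from
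\[
\Sigma_n\big((J_n(t)-r_n/c_n)^+\big)\le L_n(t)\le I(T_1)/c_n+\Sigma_n(J_n(t)).
\]
The third follows from (B2) for $k=0$. For $k\ge1$ it holds because the jumps of $\Sigma_n$ on a bounded interval tend to zero uniformly.

(ii) Let $s<t\le T$. Let $nu$ be the last start of a cycle in $(ns,nt]$ at which $V\le\eta c_n$, and put $u=s$ if there is none. Since $Y_n(s)\ge0$, we have $L_n(u)-L_n(s)\le\eta+X_n(s)-X_n(u)$. By (i) and \eqref{count},
\[
L_n(t)-L_n(s)\le\eta+\sup_{s\le u\le t}\big(X_n(s)-X_n(u)\big)+\gamma_n(t-s)/\eta+o(1),
\]
uniformly in $s$ and $t$. Because $X_n\to X$ and $X$ has no negative jumps,
\[
\lim_{h\downarrow0}\limsup_{n\to\infty}\ \sup\{X_n(s)-X_n(u):0\le s\le u\le(s+h)\wedge T\}=0 .
\]
As $\eta$ is arbitrary, the Arzel\`a--Ascoli theorem applies.

(iii) By (i), $Y_n=X_n+L_n$ is bounded on $[0,T+1]$. Suppose that queue $i$ is served throughout $[t_0,t_1]\subset[0,n(T+1)]$. From $W_i(t_1)\ge0$ we obtain
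\[
(1-\rho_{n,i})(t_1-t_0)\le V(t_0)+2c_n\sup_{t\le T+1}|\xi_{n,i}(t)|=O(c_n).
\]
Here $\rho_{n,i}\to p_i<1$. Together with (i), this shows that the part of any cycle $k\le k_n(T)$ lying in $[0,n(T+1)]$ has length $O(c_n)=o(n)$. The cycle starts by time $nT$, so for large $n$ this part is the whole cycle.
\end{proof}

\begin{lemma}\label{L5}
{\rm(i)} For every $T>0$ we have $\max_{k\le k_n(T)}\Delta_k=O(c_n)$. For each $\eta>0$, the number of $k\le k_n(T)$ with $\Delta_k>\eta c_n$ is $O(1)$.

{\rm(ii)} Let $s>0$ be a continuity point of $\xi$, and let $k=k_n(s)$. Then $\Delta_{k+j}=o(c_n)$ and $d_{k+j}=o(c_n)$ for every fixed integer $j$.
\end{lemma}

\begin{proof}
Let $\osc_k$ be the sum over $i$ of the oscillations of $\xi_{n,i}$ on $[T_k/n,T_{k+1}/n]$. Then
\begin{equation}\label{Delta}
\Delta_k\le r_nS_k+C_k\sum_i|\rho_{n,i}-p_i|+c_n\osc_k .
\end{equation}
By Lemma \ref{L4}, the first two terms are $o(c_n)$ uniformly in $k\le k_n(T)$. On a compact time interval, a convergent sequence in $D$ is uniformly bounded. The number of non-overlapping subintervals on which its members oscillate by more than a given positive amount is bounded as well. This proves (i).

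For (ii), Lemma \ref{L4}(iii) shows that $k\to\infty$ and $T_{k+j}/n\to s$ for each $j$. Hence $\osc_{k+j}\to0$ and $\Delta_{k+j}=o(c_n)$. Iterating \eqref{rec} $l$ times gives $d_{k+j}\le2\theta^lV(T_{k+j-l})+o(c_n)$. Divide by $c_n$, let $n\to\infty$, and then let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take a subsequence along which $L_n$, and hence $J_n$, converges locally uniformly to a continuous nondecreasing function $L$. Then $(X_n,Y_n)\to(X,Y)$ with $Y=X+L\ge0$. By Lemma \ref{L5}(i), for every $\eta>0$,
\[
\frac{r_n}{c_n^2}\sum_{k=1}^{k_n(t)}\Delta_k\le\eta J_n(t)+O(r_n/c_n),
\]
so the left side tends to $0$. It follows from \eqref{cyc} and \eqref{sum} that
\[
\int_{[0,t]}Y_n\,dJ_n=\frac{r_n}{c_n^2}\sum_{k=1}^{k_n(t)}V(T_k)=\frac{\delta r_n}{c_n^2}\sum_{k=1}^{k_n(t)}C_k+o(1)=\delta\gamma_nt+o(1).
\]
In the last step we used that the cycle lengths add up to $nt+O(c_n)$.

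The measures $dJ_n$ converge weakly on $[0,t]$ to the atomless measure $dL$. The functions $Y_n$ are uniformly bounded. For all but countably many $s$, we have $Y_n(s_n)\to Y(s)$ whenever $s_n\to s$. Hence the integral on the left tends to $\int_0^tY\,dL$, and $L$ solves \eqref{SP}. By Lemma \ref{L2} the limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It is enough to argue along a subsequence of an arbitrary subsequence. By (C), we may thus suppose that the centred arrival processes also converge almost surely. Almost every $s>0$ is a continuity point of their limits and of $\xi$, and satisfies $y:=Y(s)>0$. Fix such an $s$ and let $k=k_n(s)$. Then, locally uniformly in $u\in\R$,
\begin{equation}\label{loc1}
\frac{H_i(T_k+c_nu)-H_i(T_k)}{c_n}\to p_iu,\qquad \frac{A_i(T_k+c_nu)-A_i(T_k)}{c_n}\to\lambda_iu .
\end{equation}

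By Lemma \ref{L5}(ii), $W(T_{k+j})/c_n\to y\pi$ for each $j$. Apply Lemma \ref{L3} with $x=c_ny\pi$ to the cycles $k,k+1,\dots$. It shows that $C_k/c_n\to y/\delta$. It also shows that the visit epochs, measured from $T_k$ in units of $c_n$, converge to those of the fluid path started from $y\pi$. Let $c_n\Theta_{n,i}(u)$ be the service given to queue $i$ during $[T_k,T_k+c_nu]$. We conclude that, locally uniformly in $u\ge0$,
\begin{equation}\label{loc2}
\Theta_{n,i}(u)\to y\Theta_i(u/y),\qquad W(T_k+c_nu)/c_n\to y\Phi(u/y).
\end{equation}

The customers present at a queue are its most recent arrivals. By \eqref{loc1} and \eqref{loc2}, those at queue $i$ at time $T_k+c_nu$ are the arrivals of a period of length $c_ny\Phi_i(u/y)/p_i+o(c_n)$. Hence $Q(T_k+c_nu)/c_n\to y\hat\Phi(u/y)$.

Next, consider a customer arriving at queue $i$ at time $T_k+c_nu_n$, where $u_n>0$ and $u_n\to u$. Let $c_nz_n$ be the work that this queue must receive after $T_k$ before the customer's turn comes. Then $z_n\to y\pi_i+p_iu$, and the customer's service begins at $T_k+c_n\inf\{x:\Theta_{n,i}(x)>z_n\}$. By \eqref{loc2}, the waiting time divided by $c_n$ tends to $y\omega_i(u/y)$, unless $y\pi_i+p_iu$ is the height of a flat piece of $y\Theta_i(\cdot/y)$. This excludes only finitely many $u\in[0,y/\delta]$.

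Now introduce the averages over the cycle $k=k_n(s)$,
\begin{align*}
F_n(s)&=\frac1{C_k}\int_{T_k}^{T_{k+1}}f\big(W(t)/c_n,Q(t)/c_n\big)\,dt,\\
F_n^g(s)&=\frac1{C_k}\sum_{A_i(T_k)<j\le A_i(T_{k+1})}g\big(D_i(j)/c_n\big).
\end{align*}
By the preceding paragraphs and \eqref{loc1}, for almost every $s$,
\begin{align*}
F_n(s)&\to\delta\int_0^{1/\delta}f\big(Y(s)\Phi(u),Y(s)\hat\Phi(u)\big)\,du,\\
F_n^g(s)&\to\lambda_i\delta\int_0^{1/\delta}g\big(Y(s)\omega_i(u)\big)\,du .
\end{align*}
The integrals of $F_n$ and $F_n^g$ over $[0,t]$ equal the left sides of \eqref{av1} and \eqref{av2}, apart from the contribution of the last cycle. By Lemma \ref{L4}(iii) and (C), that contribution is $O(c_n/n)$ uniformly in $t\le T$.

Bounded convergence now gives \eqref{av1}. For $g\equiv1$ we have $F_n^1\to\lambda_i$ almost everywhere and $\int_0^TF_n^1\,ds\to\lambda_iT$. So $F_n^1$ converges in $L^1[0,T]$ by Scheff\'e's lemma. Since $|F_n^g|\le\|g\|_\infty F_n^1$, the functions $F_n^g$ converge in $L^1[0,T]$ too. This gives \eqref{av2}.
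\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may suppose that the convergences in (B$'$) hold almost surely. Since $c_n/b_n\to0$ and $b_n/n\to0$, conditions (A) and (B1,2) hold with $b_n$ in place of $c_n$, with $\gamma=1$ and with $X(t)=v-at$. The pathwise proof of Theorem \ref{T1} then gives, uniformly on $[0,T]$,
\[
\phi_n(t):=\frac{V(nt)}{b_n}\to\phi(t),\qquad \bar J_n(t):=\frac{b_nk_n(t)}{n}\to\int_0^t\frac{\delta\,ds}{\phi(s)},
\]
and $C_k=O(b_n)$ uniformly in $k\le k_n(T)$.

For these $k$ we have $r_nS_k=o(c_n)$, because $r_n=o(c_n)$ and $\zeta$ is continuous. Also $C_k|\rho_{n,i}-p_i|=O(r_n)=o(c_n)$. By \eqref{Delta}, Lemma \ref{L5}(i) therefore remains true on the finer scale $c_n$. There are $O(n/b_n)$ cycles, and $V(T_1)=O(b_n)=O(r_nn/b_n)$. So \eqref{sum} gives
\[
\sum_{k=1}^{k_n(T)}(d_k+\Delta_k)=o(c_nn/b_n).
\]
Since $\phi$ is positive, \eqref{cyc} implies that
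\[
\int_{T_k}^{T_{k+1}}\frac{\delta\,dt}{V(t)}=1+O\Big(\frac{d_k+\Delta_k}{b_n}\Big),\qquad 1\le k\le k_n(T).
\]
Sum over $k$ and multiply by $r_n=b_n^2/n$. The incomplete cycles at the two ends contribute $O(r_n)$, and we obtain
\[
r_nk_n(t)=b_n\int_0^t\frac{\delta\,ds}{\phi_n(s)}+o(c_n).
\]
Moreover, $I(nt)=r_nk_n(t)+c_n\zeta_n(\bar J_n(t))+o(c_n)$. Substituting in \eqref{balance} and subtracting the equation for $\phi$, we find that, uniformly on $[0,T]$,
\[
Z_n(t)=-\int_0^t\frac{\delta Z_n(s)}{\phi_n(s)\phi(s)}\,ds+\sum_i\xi_{n,i}(t)+\zeta_n(\bar J_n(t))+o(1).
\]
Gronwall's inequality shows first that $Z_n$ is bounded. As $\xi_n\to\xi$ in $L^1[0,T]$, it then shows that $Z_n-\sum_i\xi_{n,i}$ converges uniformly to the continuous function $Z-\sum_i\xi_i$. Hence $Z_n\to Z$ in $D([0,\infty),\R)$.
\end{proof}

For the stationary systems we need bounds that are uniform in the load. From now on the assumptions of Theorem \ref{T4} are in force, and $\varepsilon=1-\rho=c_n/n$.

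\begin{lemma}\label{L6}
Let $R_i^*=\sup_{t\ge0}[H_i(t)-p_i(1-\varepsilon/2)t]$. Then $R_i^*/c_n$ is tight, and under {\rm(D1)} it is uniformly integrable.
\end{lemma}

\begin{proof}
Note that $(1-\varepsilon/2)/\rho\ge1+\varepsilon/2$. Looking at the arrival epochs, we see that $R_i^*$ is at most the first service time plus the maximum of a random walk with step $B_i-(1+\varepsilon/2)p_i\tau_i$. With $\mu=\E B_i=p_i\E\tau_i$ and $\eta=\mu/8$, this step is at most
\[
(B_i-\mu-\eta\varepsilon)+(1+\varepsilon/2)(\mu-p_i\tau_i-\eta\varepsilon).
\]
It thus suffices to treat $\Xi^*=\sup_{j\ge0}(\Xi_j-\eta\varepsilon j)$, where $\Xi$ is a centred random walk with step $B_i-\mu$ or $\mu-p_i\tau_i$.

Under (D1) we have $\varepsilon=1/c_n$. Kingman's inequality and his heavy-traffic theorem \cite{K62a,K62b} state that $\eta\varepsilon\Xi^*$ has mean at most $\frac12\var\Xi_1$, and that it converges in law to an exponential variable with that mean. (If $\var\Xi_1=0$, then $\Xi^*=0$.) By Fatou's lemma the means converge, which gives uniform integrability.

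Under (D2), regard $c_j$ as a regularly varying function of $j$ with index $1/\alpha$. We truncate the steps at this level, as in \cite{Ma09}. By Karamata's theorem,
\[
\E|\Xi_j|\le2j\,\E\big[|\Xi_1|;|\Xi_1|>c_j\big]+\Big(j\,\E\big[\Xi_1^2;|\Xi_1|\le c_j\big]\Big)^{1/2}\le Kc_j .
\]
Fix $\nu\in(1/\alpha,1)$. For $y\ge1$ and large $n$, Doob's inequality and Potter's bound give
\[
\PP(\Xi^*>\eta yc_n)\le\sum_{l\ge0}\PP\Big(\max_{j\le2^lyn}\Xi_j>\eta2^{l-1}yc_n\Big)\le K\sum_{l\ge0}(2^ly)^{\nu-1}.
\]
The right side tends to $0$ as $y\to\infty$.
\end{proof}

\begin{lemma}\label{L7}
In the stationary system, the server is switching at time $0$ with probability $\varepsilon$, and cycles start at mean rate $\varepsilon/r_n$. The sequence $V(0)/c_n$ is tight, and under {\rm(D1)} it is uniformly integrable.
\end{lemma}

\begin{proof}
Fix $n$ and let $k(t)=\#\{k\ge1:T_k\le t\}$. By \eqref{balance}, stationarity and the law of large numbers, $I(t)/t\to\varepsilon$ in probability as $t\to\infty$. Since $I(t)/k(t)\to r_n$, also $k(t)/t\to\varepsilon/r_n$ in probability. Both limits hold in mean, because $I(t)\le t$ and $k(t)-1$ is bounded by the renewal process with steps $r_nS_k$. The first two assertions now follow from stationarity.

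For $t\ge T_1$, let $R(t)$ be the workload of a single queue that has input $\sum_iH_i$, works at speed $1-\varepsilon/2$ without switchovers, and starts from $R(T_1)=V(T_1)$. This queue empties almost surely, and from then on
\begin{equation}\label{R}
R(t)\le\sum_iR_i(t),
\end{equation}
where
\[
R_i(t)=\sup_{0\le s\le t}\big[H_i(t)-H_i(s)-p_i(1-\varepsilon/2)(t-s)\big].
\]
A stationary renewal process is reversible, so $R_i(t)$ is stochastically smaller than $R_i^*$.

The jumps of $V$ and $R$ cancel. Their difference is Lipschitz, with $d(V-R)\le dI-\frac\varepsilon2\,dt$. Fix $x\ge0$, and put $G=(V-R-xc_n)^+$ after $T_1$ and $G=0$ before. Then
\[
0\le G(t)^2\le2\int_0^tG\,dI-\varepsilon\int_0^tG\,ds .
\]
During cycle $k$ we have $G\le G(T_k)+r_nS_k$, and $S_k$ is independent of $(T_k,G(T_k))$. Therefore
\begin{equation}\label{G1}
\varepsilon\int_0^t\E G(s)\,ds\le2r_n\E\sum_{k=1}^{k(t)}G(T_k)+2r_n^2\,\E S^2\,\E k(t).
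\end{equation}

Suppose that $T_k\le t$ and $G(T_k)>0$. Then $G(T_k)\le t$, and $G(T_k)\le V(T_k)-xc_n\le C_k$ by \eqref{long}. So the intervals $[T_k,T_k+G(T_k))$ are disjoint and lie in $[0,2t]$. Since $V$ decreases at rate at most $1$, we have $V\ge xc_n$ on each of them. The expected sum in \eqref{G1} is thus at most $2t\,\PP(V(0)\ge xc_n)$. Using $r_n/\varepsilon=\gamma_nc_n$, we get
\begin{equation}\label{G2}
\limsup_{t\to\infty}\frac1t\int_0^t\frac{\E G(s)}{c_n}\,ds\le4\gamma_n\PP(V(0)\ge xc_n)+\chi_n,
\end{equation}
where $\chi_n=2r_n\E S^2/c_n\to0$.

By \eqref{R}, almost surely $V(s)\le xc_n+G(s)+\sum_iR_i(s)$ for all large $s$. Take $x=0$ and average over $s$. By stationarity and \eqref{G2},
\[
\PP\big(V(0)>(N+1)yc_n\big)\le\frac{4\gamma_n+\chi_n}{y}+\sum_i\PP(R_i^*>yc_n),\qquad y>0 .
\]
Tightness follows from Lemma \ref{L6}. For general $x$ and all large $s$,
\[
\big(V(s)-(N+1)xc_n\big)^+\le G(s)+\sum_i\big(R_i(s)-xc_n\big)^+ .
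\]
Truncate the left side at a constant level, take expectations, average over $s$, and then remove the truncation. This gives
\[
\E\Big(\frac{V(0)}{c_n}-(N+1)x\Big)^+\le4\gamma_n\PP(V(0)\ge xc_n)+\chi_n+\sum_i\E\Big(\frac{R_i^*}{c_n}-x\Big)^+ .
\]
Under (D1) the right side is finite, and it tends to $0$ when first $n\to\infty$ and then $x\to\infty$. This proves uniform integrability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{L7} we may pass to a subsequence along which $V(0)/c_n\dto v$. The initial state affects the input only through the first arrival times, which are tight. So $(V(0)/c_n,\xi_n)\dto(v,\xi)$ with $\xi$ independent of $v$. With probability $1-\varepsilon$ the server is serving at time $0$, and then $I(T_1)$ is stochastically smaller than $r_nS$. Thus (B2) holds and Theorem \ref{T1} applies. The limit $Y$ has no fixed discontinuities, so each $Y(t)$ has the law of $v$.

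To find this law, fix $z>0$ and put $\Lambda(z)=\E e^{-zv}$. We use the test function $h(y)=(1+zy)e^{-zy}$. Since $h'(y)=-z^2ye^{-zy}$, equation \eqref{SP} gives
\[
h'(Y)\,dL=-\kappa z^2e^{-zY}dt .
\]
By \eqref{levy}, the generator of the L\'evy process $X$ maps $e^{-zy}$ to $\psi(z)e^{-zy}$. Differentiation in $z$ shows that it maps $h$ to $[\psi(z)-z\psi'(z)+z\psi(z)y]e^{-zy}$. The process $L$ is adapted by Lemma \ref{L2}. By It\^o's formula,
\[
h(Y(t))-\int_0^t\big[\psi(z)-z\psi'(z)-\kappa z^2+z\psi(z)Y(s)\big]e^{-zY(s)}\,ds
\]
is a local martingale. It is bounded on finite intervals, so we may take expectations and obtain
\[
z\psi(z)\Lambda'(z)=\big[\psi(z)-z\psi'(z)-\kappa z^2\big]\Lambda(z).
\]
The only solution with $\Lambda(0+)=1$ is \eqref{LT}. Hence $v$ has the law of $Y_*$, whatever the subsequence.

(i) Since $\Lambda(\infty)=0$, we have $\PP(Y(t)=0)=0$ for all $t$. So the zero set of $Y$ is null and Theorem \ref{T2} applies. Take expectations in \eqref{av1} and \eqref{av2} at $t=1$, which is allowed because $f$ and $g$ are bounded and $A_i(n)/n$ is uniformly integrable. By stationarity and \eqref{palm}, the left sides become $\E f(W(0)/c_n,Q(0)/c_n)$ and $\rho\lambda_i\E g(D_i/c_n)$. The right sides become $\E f(Y_*\Phi(U),Y_*\hat\Phi(U))$ and $\lambda_i\E g(Y_*\omega_i(U))$.

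(ii) Let $k=k_n(1)$. By \eqref{cyc} and Lemma \ref{L5}(ii), $(V(T_k),C_k)/c_n$ converges in law to $(Y_*,Y_*/\delta)$. Cycles start at mean rate $\varepsilon/r_n=1/(\gamma_nc_n)$. For continuous $f$ with compact support in $(0,\infty)^2$, the Palm inversion formula therefore gives
\[
\E f\Big(\frac{V^\circ}{c_n},\frac{C^\circ}{c_n}\Big)=\gamma_n\E\Big[\frac{c_n}{C_k}f\Big(\frac{V(T_k)}{c_n},\frac{C_k}{c_n}\Big)\Big]\longrightarrow\E\Big[\frac{\kappa}{Y_*}f\Big(Y_*,\frac{Y_*}\delta\Big)\Big].
\]
Since $\int^\infty u\,du/\psi(u)=\infty$, the measure $\kappa y^{-1}\PP(Y_*\in dy)$ has Laplace transform
\[
\kappa\int_z^\infty\Lambda(u)\,du=\exp\Big\{-\kappa\int_0^z\frac{u\,du}{\psi(u)}\Big\}.
\]
In particular it is a probability measure, so the vague convergence just proved is weak convergence.

(iii) Since $W_i\le V$, part (i) and Lemma \ref{L7} give $\E W_i(0)/c_n\to\E Y_*\,\E\Phi_i(U)$. By \eqref{LT}, $\E Y_*=\sigma^2/2+\kappa$. A customer with waiting time $D$ and service time $B$ contributes $BD+B^2/2$ to the time integral of $W_i$, and $B$ is independent of $D$. Campbell's theorem thus yields Brumelle's formula \cite{Br71},
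\[
\E W_i(0)=\rho p_i\,\E D_i+\rho\lambda_i\,\E B_i^2/2 .
\]
Finally, $\E\Phi_i(U)=p_i\E\omega_i(U)$, because each side is $\delta$ times the area per period between the graphs of $\pi_i+p_iu$ and $\Theta_i(u)$. These three relations prove (iii).
\end{proof}

\end{document}
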